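\documentclass[12pt]{amsart}
\usepackage{fullpage,amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\M{\mathfrak{M}}
\def\cO{\mathcal{O}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}
\def\half{\tfrac12}
\def\tilde{\widetilde}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Nonperturbative renormalization of the spectral action]{Nonperturbative renormalization of the\\ asymptotically expanded spectral action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

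\begin{abstract}
We construct the Euclidean functional integral of the asymptotically expanded spectral action on a closed four-manifold, without perturbation theory and with the momentum cutoff removed. If the expansion is carried to high enough order and its last coefficient has the appropriate sign, the integral is a locally finite Borel measure on the whole space of gauge orbits. It satisfies the Faddeev--Popov formula exactly, Gribov copies and reducible fields included. This holds for the gauge and Higgs fields of every almost commutative manifold, in particular for those of the Standard Model. It also holds for pure gravity, where we obtain a measure on the space of Riemannian metrics modulo diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative geometry derives the bosonic Lagrangian of gravity and of the Standard Model from one functional of a Dirac operator, the spectral action $\tr f(D/\Lambda)$ \cite{CC97,CCM07}. The corresponding quantum theory should be an integral over Dirac operators, weighted by the exponential of minus this action \cite[Chapter 1]{CM08}. Such integrals have been defined for finite spectral triples \cite{HP02,BG16}. In four dimensions the known results are perturbative. Van Suijlekom showed that the asymptotic expansion of the spectral action, stopped at order $n\geq 8$, is superrenormalizable by power counting, and gave conditions on an almost commutative manifold for the counterterms to occur in the action \cite{Sui11a,Sui11b}. The unexpanded action behaves quite differently \cite{ILV11}. Its matrix model has been renormalized at one loop \cite{NS21}, and power counting for that model is known at all orders \cite{HNR25}.

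In this paper we show that the functional integral of the theory in \cite{Sui11b} exists. Let $S$ be the spectral action expanded to order $n\geq1000$, with the sign of the last coefficient as in Proposition \ref{prop:ell}. In each background gauge $\Sigma$ we integrate exactly over the modes below a cutoff $K$ and use the Gaussian formula, with a renormalized determinant, for the others. These finite-dimensional measures converge as $K\to\infty$ to a measure $\mu_\Sigma$. Our main result, Theorem \ref{thm:main}, says that all the $\mu_\Sigma$ come from a single locally finite measure $\mu$ on the orbit space $\M$:
$$
\int_\Sigma\psi\,d\mu_\Sigma=\int_\M\Big(\int_{\{\varphi\,:\,\varphi\cdot a\in\Sigma\}}\psi(\varphi\cdot a)\,d\varphi\Big)\,d\mu([a]).
$$
The inner integral runs over the Gribov copies of $a$ and the residual gauge transformations. The measure depends on the Yang--Mills, Higgs and Einstein--Hilbert couplings exactly through their Boltzmann factor. No coupling is assumed to be small. The theorem covers the gauge and Higgs fields of any almost commutative manifold, and also pure gravity, with the diffeomorphism group as gauge group.

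Higher covariant derivatives go back to Slavnov \cite{Sla72}. For their perturbative study see \cite{AFR20} in gauge theory and \cite{ALS97,MPR20} in gravity. They leave one-loop divergences, so they do not by themselves define a measure. The closest nonperturbative work is that of Asorey and Mitter \cite{AM81} and of Asorey and Falceto \cite{AF89}, who regularize the volume element on the orbit space by trace class operators and work at fixed regulator. The formal measure on the space of geometries is discussed in \cite{Mot95}. To our knowledge, no continuum measure has been constructed before for a higher-derivative nonabelian gauge theory in four dimensions, nor for any theory of four-dimensional Riemannian metrics with a local, diffeomorphism invariant action. Ordinary Yang--Mills theory is a much harder problem, to which we do not contribute; see \cite{Bal87,MRS93}, and \cite{BCHZ26} for the Higgs model in two dimensions.

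The proof rests on a comparison of two exponents. If the action has $2m$ derivatives, the effective coupling at momentum $K$ is roughly $K^{-m}$, whereas the number of modes is roughly $K^4$. For large $m$, Laplace's method is therefore accurate for all the modes between $K$ and $K^2$ at once. The errors are summable and the estimates are deterministic. Gauge independence follows in the same way. A sharply peaked Gaussian in one gauge is integrated against the measure of another, and this gives an inequality between the two measures that is symmetric in the gauges. Expansion around constrained minimizers is an idea we take from Ba\l aban \cite{Bal87} and from approximations of Wiener measure by classical paths \cite{AD99}. The one-loop determinant is that of Schwarz \cite{Sch79}, and the passage to the quotient follows \cite{Wei09}.

The result has limits. The measure is locally finite, and finite total mass cannot be expected in general (Remark \ref{rem:signs}). Probability measures are obtained by suppressing large fields (Corollary \ref{corl:prob}). We keep $\Lambda$ and the volume finite, leave out fermions, and make no claim of reflection positivity. The metric and the gauge fields are not integrated together, for a reason also given in Remark \ref{rem:signs}. The bound $n\geq 1000$ is far from optimal.

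Section \ref{sect:sa} introduces the two theories and proves that their actions are elliptic. Section \ref{sect:gf} treats gauge fixing and the one-loop determinant. Section \ref{sect:pc} contains the estimates that replace power counting. In Section \ref{sect:lim} we remove the cutoff in a fixed gauge, and in Section \ref{sect:ren} we prove gauge independence and the main theorem.

\section{Spectral action for almost commutative manifolds}
\label{sect:sa}

Let $M$ be a closed connected spin manifold of dimension four. We treat two theories side by side.

In \emph{gauge theory} the metric is fixed and $F$ is a finite real spectral triple with Hilbert space $H_F$. Let $G\subset U(H_F)$ be the compact group through which the gauge group of $M\times F$ acts, and put $\G=C^\infty(M,G)$. A configuration is a pair $a=(A,\Phi)$. Here $A$ is a $G$-connection, and $\Phi$ takes values in the $G$-invariant affine space of self-adjoint endomorphisms formed by $D_F$ and its inner fluctuations. The Dirac operator is $D_A+\gamma_5\Phi$. Nothing changes if the principal bundle is nontrivial.

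In \emph{gravity} a configuration $a$ is a Riemannian metric, with its spin Dirac operator, and $\G=\mathrm{Diff}(M)$ acts by push-forward.

In both cases, for real numbers $f_4,f_2,\ldots,f_{4-n}$ and even $n$, the \emph{spectral action expanded to order $n$} is
\begin{equation}
\label{eq:sa}
S(a)=\sum_{j=0}^{n/2}\Lambda^{4-2j}f_{4-2j}\int_M a_{2j}(x,D^2),
\end{equation}
where $D$ is the Dirac operator of $a$ and the $a_{2j}$ are its heat coefficients.

The configurations form an open subset $X$ of an affine space of sections. An infinitesimal gauge transformation $\chi$ acts by $R_a\chi$. The operator $R_a$ has order one and injective symbol, and it is affine in $a$. We write $\dot R_h$ for its derivative in the direction $h$. Variations of $a$ and gauge parameters carry their natural $L^2$ products, which in gravity are those of the metric $a$. Put $\Delta_a=R_a^*R_a$. Differentiating the identity $S'(a)[R_a\chi]=0$ gives
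\begin{equation}
\label{eq:ward}
S''(a)[h,R_a\chi]=-S'(a)[\dot R_h\chi].
\end{equation}

\begin{defn}
An {\rm elliptic action of order $2m$} is a gauge invariant functional $S$ on $X$ with the following two properties.
\begin{enumerate}
\item It is the integral of a finite sum of terms $c(x,v)\nabla^{\alpha_1}v\cdots\nabla^{\alpha_k}v$ with $c$ smooth and $\sum\alpha_i\leq 2m$. Here $v=a-B$, for a smooth reference configuration $B$, and $\nabla$ is a reference connection.
\item The symbol of order $2m$ of $S''(a)$ is positive definite on a complement of the range of the symbol of $R_a$.
\end{enumerate}
\end{defn}

By \eqref{eq:ward}, the symbol of $S''(a)$ vanishes on that range. Hence the differential operator
$$
\H_a=S''(a)+(R_aR_a^*)^m
$$
has positive definite principal symbol.

\begin{prop}
\label{prop:ell}
Let $n\geq6$. In gauge theory, \eqref{eq:sa} is elliptic of order $n-2$ if $(-1)^{n/2}f_{4-n}>0$. In gravity it is elliptic of order $n$ if $(-1)^{n/2}f_{4-n}<0$.
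\end{prop}

\begin{proof}
The coefficient $a_{2j}$ is homogeneous of order $2j$, where derivatives, $A$ and $\Phi$ have order one and the metric has order zero. In gauge theory, a monomial with at least two field factors thus has at most $n-2$ derivatives. Terms linear in the fields can be integrated by parts. This gives (1) in both theories, and shows that the principal symbol is computed from the quadratic part of $a_n$ on flat space.

Put $j=n/2$. Consider an operator of Laplace type with endomorphism $E$ and bundle curvature $\Omega$, and let $\tau$ be the scalar curvature. By \cite{BGO90} (see also \cite[Theorem 1.8]{BGK11}), modulo terms of degree at least three, $\int a_{2j}$ is a positive multiple of $(-1)^j$ times
\begin{multline*}
\int_M\tr\Big\{(j^2-j-1)|\nabla^{j-2}\tau|^2+2|\nabla^{j-2}\Ric|^2+4(2j+1)(j-1)\nabla^{j-2}\tau\cdot\nabla^{j-2}E\\
+2(2j+1)\nabla^{j-2}\Omega\cdot\nabla^{j-2}\Omega+4(4j^2-1)\nabla^{j-2}E\cdot\nabla^{j-2}E\Big\}.
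\end{multline*}
In gauge theory, put $|F_A|^2=-\tr_{H_F}F_{\mu\nu}F^{\mu\nu}$. To quadratic order, $\tr\Omega\cdot\Omega=-4|F_A|^2$ and $\tr E^2=2|F_A|^2+4|\nabla\Phi|^2$. The integrand becomes
$$
16(2j+1)\big((j-1)|\nabla^{j-2}F_A|^2+(2j-1)|\nabla^{j-1}\Phi|^2\big).
$$
Its symbol is positive on transverse variations of $A$ and on all variations of $\Phi$.

In gravity, $E=-\tau/4$ and $\tr\Omega\cdot\Omega=-\half|\mathrm{Rm}|^2$. To quadratic order the Bianchi identities give $\int|\nabla^k\mathrm{Rm}|^2=\int(4|\nabla^k\Ric|^2-|\nabla^k\tau|^2)$. The integrand becomes
$$
-4(2j-1)\Big(|\nabla^{j-2}\Ric|^2-\frac{j}{4j-2}|\nabla^{j-2}\tau|^2\Big).
$$
Let $h$ be a variation of the metric with $h\xi=0$, and let $h_0$ be its trace-free part on $\xi^\perp$. The symbol of the bracket is
$$
|\xi|^{2j}\Big(\frac14|h_0|^2+\frac{j-2}{6(2j-1)}(\tr h)^2\Big),
$$
which is positive for $j\geq3$.
\end{proof}

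\begin{rem}
\label{rem:signs}
\rm The conformal mode of gravity thus has the same sign as the graviton at high momenta. However, the signs required in the two theories are opposite. If the metric and the gauge fields vary together, the kinetic term of \eqref{eq:sa} is indefinite.

Ellipticity does not make $S$ bounded below. On the round sphere of radius $\varrho$, the operator $D^2$ has eigenvalues $k^2/\varrho^2$ with multiplicity $\frac43(k^3-k)$. With $l=n/2-2$ this gives
$$
\int a_n=\frac43\,\frac{(-1)^l}{l!}\big(\zeta(-2l-3)-\zeta(-2l-1)\big)\varrho^{4-n}>0.
$$
If $4$ divides $n$, the elliptic sign therefore makes $S\to-\infty$ as $\varrho\to0$.
\end{rem}

From now on $S$ is any elliptic action of order $2m$, with $m\geq499$.

\section{Gauge fixing}
\label{sect:gf}

Write $X^\sigma$ and $\G^\sigma$ for the completions in the Sobolev norm $\|\cdot\|_\sigma$. The orbit space is
$$
\M=X^8/\G^9.
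$$
The action of $\G^9$ on $X^8$ is continuous and proper \cite{Ebi70,MV81,Tro92}. In gauge theory it is smooth. In gravity we use the following facts, valid for $\sigma\geq4$ \cite{Ebi70,IKT13}. Composition $H^{\sigma+3}\times\G^\sigma\to H^\sigma$ and inversion $\G^{\sigma+3}\to\G^\sigma$ are $C^3$, and left composition with a smooth map is smooth. We also use the Gagliardo--Nirenberg and Moser inequalities \cite[Chapter 13]{Tay}. In particular, on sets where the $C^2$ norms of the maps and their inverses are bounded, high Sobolev norms of products, composites and inverses are bounded linearly in the high norms of the factors.

Lebesgue measure on a Euclidean space is always normalized by $\int e^{-|x|^2/2}dx=1$.

\subsection{Slices}

\begin{defn}
Let $B$ be a smooth configuration and $N$ a finite-dimensional space of smooth gauge parameters. Let $\kappa$ be the orthogonal projection onto $N$ for the $L^2$ product of $B$, and put $V=\{v:R_B^*v\in N\}$. The {\rm slice} $\Sigma$ is the set of $a\in X^8\cap(B+V)$ for which $R_B^*R_a$ is elliptic and
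\begin{equation}
\label{eq:fp}
H^1\oplus N\to H^{-1}\oplus N,\qquad(\chi,z)\mapsto(R_B^*R_a\chi-z,\ \kappa\chi)
\end{equation}
is invertible.
\end{defn}

For $N=0$ this is the background Landau gauge, away from the Gribov horizons. In general, $N$ describes gauge transformations that are left unfixed. Below, $\log$ is the inverse of the pointwise exponential map of $G$, or of the metric $B$.

\begin{lma}
\label{lma:gf}
{\rm(1)} Let $a_1\in\Sigma$. For $a\in X^8$ near $a_1$, the elements $\varphi$ near $1$ with $\varphi\cdot a\in\Sigma$ form a family $\varphi(a,t)$, parametrized by $t=\kappa\log\varphi\in N$ near $0$. For each $\sigma\geq8$ this family is smooth from $X^\sigma\times N$ to $\G^{\sigma+1}$, and $\|\varphi(a,t)\|_{\sigma+1}\leq C_\sigma(1+\|a\|_\sigma)$. Its derivative satisfies $\|\dot\varphi\|_{\sigma+1}\leq C(\|\dot a\|_\sigma+|\dot t|)$ for $\sigma=0,1$.

{\rm(2)} Every orbit meets some slice.
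\end{lma}

\begin{proof}
We solve $R_B^*(\varphi\cdot a-B)=z$ and $\kappa\log\varphi=t$ for $(\varphi,z)\in\G^9\times N$. In gravity we follow Ebin and replace the first equation by the equivalent one $R^*_{\varphi^*B}\,a=\varphi^*z$. In both theories the equation is then smooth from $\G^{\sigma+1}\times X^\sigma\times N$ to $H^{\sigma-1}$. It is a quasilinear elliptic system of second order in $\varphi$, and its linearization at $(1,a_1)$ is \eqref{eq:fp}. The implicit function theorem gives $\varphi(a,t)$. Elliptic regularity and Moser's inequalities give the statements for $\sigma\geq8$. The linearized equation gives the bound on $\dot\varphi$.

For (2), let $a_1\in X^8$ and choose $N$ with $N^\perp\cap\ker R_{a_1}=0$. For $B=a=a_1$ and $t=0$, the equations are solved by $\varphi=1$ and $z=0$, and the linearization is invertible. They are $C^1$ in $(\varphi,B)\in\G^5\times X^8$. So for smooth $B$ close to $a_1$ there is a solution $\varphi$ close to $1$ in $\G^5$. It lies in $\G^9$ by elliptic regularity, and \eqref{eq:fp} is invertible at $\varphi\cdot a_1$ by continuity.
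\end{proof}

For $a\in X^8$, the set $\{\varphi:\varphi\cdot a\in\Sigma\}$ is thus a manifold of dimension $\dim N$. The map $\dot\varphi\mapsto\kappa(\dot\varphi\varphi^{-1})$ identifies its tangent spaces with $N$, and so defines a measure $d\varphi$ on it. For a Borel function $\psi\geq0$ on $\Sigma$ put
$$
\psi^\sharp(a)=\int_{\{\varphi\,:\,\varphi\cdot a\in\Sigma\}}\psi(\varphi\cdot a)\,d\varphi.
$$
This function is gauge invariant, since $\dot\varphi\varphi^{-1}$ is invariant under right translations.

\subsection{The one-loop determinant}

Let $T$ be a differential operator of order $2m$ with positive principal symbol. As $\lambda\to\infty$,
\begin{equation}
\label{eq:res}
\tr(T+\lambda)^{-1}=\sum_{j=0}^4u_j(T)\,\lambda^{\frac{4-j}{2m}-1}+O(\lambda^{-1-\frac1{2m}}),
\end{equation}
where the $u_j$ are integrals of local expressions in the terms of $T$ of order at least $2m-4$. We define $\log\Det(T+\lambda)$ as the primitive of \eqref{eq:res} whose expansion has no constant term. This is the zeta-regularized determinant \cite{BFK92}. It is invariant under conjugation of $T$.

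Call a quadratic form on $H^m$ \emph{low} if it is bounded on $H^8$. The inclusion $H^m\subset H^8$ is Hilbert--Schmidt. So if two coercive forms $q,q'$ differ by a low form, the Fredholm determinant $\det(q^{-1}q')$ is defined. For coercive $q$ with $q-T$ low we put
$$
\Det q=\Det(T+\lambda)\det\big((T+\lambda)^{-1}q\big).
$$
This does not depend on $\lambda$. It is also unchanged if we add to $T$ a differential operator of order at most $8$, since the $u_j$ are unchanged.

We often use \emph{block factorization}. Given a closed subspace $Y$, the quotient form of $q$ is $\bar q(x)=\min_{y\in Y}q(x+y)$. Completing the square shows that $\det(q^{-1}q')$ is the product of the relative determinant of the restrictions to $Y$ and that of the quotient forms.

Let $a$ be smooth. Let $\kappa$ be any linear map from gauge parameters to a Euclidean space $N$, given by integration against smooth sections, such that $\tilde R=(R_a,\kappa)$ is injective. Let $\T$ be the direct sum of the space of variations of $a$ and $N$, and put
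$$
\Q^\kappa=\T/\ran\tilde R,\qquad\tilde\Delta=\tilde R^*\tilde R=\Delta_a+\kappa^*\kappa.
$$
A coercive form $Q$ on the $H^m$ completion of $\Q^\kappa$ is \emph{admissible} if its pull-back to $\T$ differs from $S''(a)$ by a low form. We then define
\begin{equation}
\label{eq:D}
D^\kappa_a(Q)=\Det\big(Q+(\tilde R\tilde R^*)^m\big)^{-1/2}\,\Det(\tilde\Delta^m)^{\frac{m+1}{2m}}.
\end{equation}
The determinants are taken relative to $(\H_a+\lambda)\oplus1$ and to $\Delta_a^m+\lambda$. Formally, \eqref{eq:D} is the integral of $e^{-Q/2}$ over $\T$ divided by the volume of the space of gauge parameters. The definition is gauge covariant. The first form in \eqref{eq:D} is block diagonal for $\T=\ran\tilde R\oplus\ker\tilde R^*$, so
\begin{equation}
\label{eq:cocycle}
D_a^\kappa(Q')=D_a^\kappa(Q)\det(Q^{-1}Q')^{-1/2}.
\end{equation}

If $a$ lies in a slice, we take the map $\kappa$ of that slice and write $D_a$. By \eqref{eq:fp}, each $u=(h,t)\in\T$ is uniquely of the form $(\Pi u,0)+\tilde R\chi$ with $\Pi u\in V$. This identifies $\Q^\kappa$ with $V$. By \eqref{eq:ward},
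\begin{equation}
\label{eq:offshell}
S''(a)[\Pi u,\Pi u]-S''(a)[h,h]=S'(a)\big[2\dot R_h\chi-\dot R_{R_a\chi}\chi\big].
\end{equation}
The right side is low, because $S'(a)$ is a smooth section. Hence a coercive form $Q$ on $V$ is admissible exactly when $Q-S''(a)$ is low.

\begin{lma}
\label{lma:ext}
Let $\kappa'$ be a second map given by integration against smooth sections, with values in $N'$. Then $0\to N'\to\Q^{(\kappa,\kappa')}\to\Q^\kappa\to0$ is exact, and
$$
D_a^{(\kappa,\kappa')}(Q)=\det(Q|_{N'})^{-1/2}\,D_a^\kappa(\bar Q),
$$
where $\bar Q$ is the quotient form on $\Q^\kappa$.
\end{lma}

\begin{proof}
Exactness follows from the injectivity of $\tilde R$. Suppose that $q$ is a coercive form on $\T$, that $q-\H_a$ is low, and that the quotient form $Q$ of $q$ is admissible. Compare $q$ with $Q+(\tilde R\tilde R^*)^m$ by block factorization along $\ran\tilde R$. This gives
\begin{equation}
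\label{eq:D2}
D_a^\kappa(Q)=\Det(q)^{-1/2}\Det(\tilde\Delta^m)^{\frac{m+1}{2m}}\det\big(\tilde\Delta^{-m-1}\tilde R^*q\tilde R\big)^{1/2}.
\end{equation}

Both sides of the identity to be proved satisfy \eqref{eq:cocycle}, so it suffices to check it for one form. Take $Q_0$ admissible on $\Q^\kappa$, let $q_0=Q_0+(\tilde R\tilde R^*)^m$, and put
$$
q(u,t')=q_0(u)+|t'-\kappa'\tilde\Delta^{-1}\tilde R^*u|^2\qquad\text{on }\T\oplus N'.
$$
The quotient form $Q$ of $q$ has $Q|_{N'}=1$ and $\bar Q=Q_0$. Also $\Det q=\Det q_0$, and the pull-back of $q$ by $(R_a,\kappa,\kappa')$ is $\tilde\Delta^{m+1}$. With $\tilde\Delta_1=\tilde\Delta+\kappa'^*\kappa'$ we have $\det(\tilde\Delta^{-k}\tilde\Delta_1^k)=\det(\tilde\Delta^{-1}\tilde\Delta_1)^k$. So \eqref{eq:D2}, applied to $(\kappa,\kappa')$, gives $D_a^{(\kappa,\kappa')}(Q)=D_a^\kappa(Q_0)$.
\end{proof}

\section{Power counting}
\label{sect:pc}

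We now isolate the estimates on which the construction depends. The constants $c,C>0$ may depend on all the data, but not on $K$, and $K$ is always taken large. Put $s=5m$.

Let $V$ be a real Hilbert space with a self-adjoint operator $\Omega\geq1$. Let $V^\sigma$ be the space with norm $\|v\|_\sigma=\|\Omega^\sigma v\|$, and call the elements of $\bigcap V^\sigma$ smooth. Let $P_K$ be the spectral projection of $\Omega$ for $[1,K]$ and $V_K$ its range. Assume that $\dim V_K\leq CK^4$. We use
$$
[h]_a=\|h\|_m+(1+\|a\|_m)\|h\|_8,\quad|h|_K^2=\|h\|_m^2+K^{2m}\|h\|_0^2,\quad\tn h_K=\|h\|_8+K^{8-s}\|h\|_s.
$$
Then $\|h\|_8\leq K^{8-m}|h|_K$. The inclusion of $(V^m,|\cdot|_K)$ in $V^8$ has squared Hilbert--Schmidt norm at most $CK^{20-2m}$. Consequently
\begin{equation}
\label{eq:trace}
q,q'\geq c|\cdot|_K^2,\quad|q'-q|\leq\beta\|\cdot\|_8^2\quad\Longrightarrow\quad|\log\det(q^{-1}q')|\leq C\beta K^{20-2m}.
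\end{equation}

Let $U\subset V^8$ be an open ball with centre $v_1$ and radius $\delta$. The centre need not be smooth. Let $S$ be a smooth function on $U\cap V^m$, subject to the following conditions.
\begin{itemize}
\item[(S1)] $c\|a\|_m^2-C\leq S(a)\leq C(1+\|a\|_m^2)$, and
\begin{gather*}
|S'(a)[h]|\leq C(1+\|a\|_m)[h]_a,\qquad|S''(a)[h,h]|\leq C[h]_a^2,\\
|S'''(a)[h,h,k]|\leq C\big([h]_a^2\|k\|_8+[h]_a[k]_a\|h\|_8\big).
\end{gather*}
\item[(S2)] $S''(a)[h,h]\geq c\|h\|_m^2-C(1+\|a\|_m^2)\|h\|_8^2$.
\item[(S3)] $S'(a)[\Omega^{2j}a]\geq c_j\|a\|_{m+j}^2-C_j$ for smooth $a$ and all integers $j\geq m$.
\end{itemize}
For $\|a\|_m\leq K^{99}$, conditions (S1) and (S2) give
\begin{equation}
\label{eq:convex}
c|\cdot|_K^2\leq S''(a)+K^{2m}P_K\leq C|\cdot|_K^2,\qquad|S'''(a)[h,h,h]|\leq CK^{8-m}|h|_K^3.
\end{equation}
We call $a\in U$ \emph{$K$-tame} if it is smooth, $\|a\|_m\leq K^{33}$ and $\|a\|_s\leq K^{s-m+33}$. The $K$-tame points form a convex set that grows with $K$.

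Suppose further that for each smooth $a\in U$ we are given a positive function $D_a$ satisfying \eqref{eq:cocycle}. It is defined on the coercive forms $Q$ with $Q-S''(a)$ low. Let
$$
Q^{[K]}(y)=\min\{Q(h):P_Kh=y\},\qquad y\in V_K.
$$
By block factorization, $D_a(Q)(\det Q^{[K]})^{1/2}$ depends only on the restriction of $Q$ to $\ker P_K$. For $K$-tame $a$ we define
$$
\rho_K(a)=D_a(Q)\,(\det Q^{[K]})^{1/2},\qquad Q=S''(a)+K^{2m}P_K.
$$
This is the renormalized Gaussian integral over the modes above $K$. For $L\geq K$, block factorization gives
\begin{equation}
\label{eq:schur}
\rho_K(a)=\rho_L(a)\,(\det\Gamma)^{-1/2},\qquad\Gamma=S''(a)^{[L]}\big|_{V_L\ominus V_K}.
\end{equation}
Our last condition is the following.
\begin{itemize}
\item[(S4)] $|\log\rho_K(a)-\log\rho_K(a')|\leq CK^{20}\tn{a-a'}_K$ for $K$-tame $a,a'$.
\end{itemize}
The exponent $20$ does not depend on $m$, and this is what makes the construction work.

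\begin{defn}
A {\rm system} is a collection $(V,\Omega,U,S,D)$ as above that satisfies {\rm(S1)--(S4)}.
\end{defn}

For a slice, we take the $L^2$ product of $B$ on $V$ and let $\Omega^2$ be the compression of $1+\nabla^*\nabla$ to $V$. The orthogonal projection onto $V$ is pseudodifferential of order zero. Hence $\Omega$ is the restriction to $V$ of an elliptic operator with scalar principal symbol $|\xi|$. So $V^\sigma=V\cap H^\sigma$ and $\dim V_K\leq CK^4$. We identify $v\in V$ with $a=B+v$.

\begin{prop}
\label{prop:system}
Every point of a slice is the centre of a ball $U$ on which $S$ and \eqref{eq:D} form a system.
\end{prop}

We choose $U$ so small that $R_B^*R_a$ is uniformly elliptic on $U$, and that \eqref{eq:fp} and $\tilde\Delta$ have uniformly bounded inverses. The proof of (S4) needs the following lemma. For $T=\sum c_\beta\partial^\beta$ in a fixed finite atlas, put
$$
\|T\|_{(K)}=\max_{\beta,\ |\alpha|\leq2m+4}K^{|\beta|-2m-|\alpha|}\|\partial^\alpha c_\beta\|_\infty.
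$$

\begin{lma}
\label{lma:det}
Let $T$ have order $2m$ and $\|T\|_{(K)}\leq C$. Suppose that $T$ is symmetric for a fibre metric $\omega\geq c$ with $|\partial^\alpha\omega|\leq CK^{|\alpha|}$ for $|\alpha|\leq m$. Suppose also that its principal symbol is at least $c|\xi|^{2m}$ and that $T+K^{2m}\geq c|\cdot|_K^2$. Then the derivative of $\log\Det(T+K^{2m})$ in a direction $\dot T$ of order at most $2m$ is $O(K^4\log K\,\|\dot T\|_{(K)})$.
\end{lma}

\begin{proof}
Let $T'$ be a complex differential operator with $\|T'-T\|_{(K)}$ less than a small constant. Integrating by parts $m$ times shows that the two lower bounds persist for the real parts. For $\tau\geq K$, the operator $(T'+\tau^{2m})^{-1}$ is therefore bounded from the dual of $(H^m,|\cdot|_\tau)$ to this space. So its trace norm is $O(\tau^{4-2m})$.

Let $e_0,\ldots,e_4$ be the first five symbols of the parametrix of $T'+\tau^{2m}$ \cite[\S 11]{Shu}. Each $e_j$ is homogeneous of degree $-2m-j$ in $(\xi,\tau)$. The recursion that defines them gives
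$$
|\partial_x^\alpha\partial_\xi^\gamma e_j|\leq C_\gamma K^{j+|\alpha|}(|\xi|+\tau)^{-2m-j-|\gamma|}\qquad(|\alpha|\leq2m).
$$
Patching with a partition of unity gives an operator $E$ with $(T'+\tau^{2m})E=1+E'$. The symbol of $E'$ is $O(K^5(|\xi|+\tau)^{-5})$, and each $\xi$-derivative gains a factor $(|\xi|+\tau)^{-1}$. Its kernel is thus $O((K/\tau)^5\tau^4(1+\tau d(x,y))^{-5})$, and $\|E'\|\leq C(K/\tau)^5$ by Schur's test. Computing $\tr E$ by homogeneity, we obtain
$$
\Big|\tr(T'+\tau^{2m})^{-1}-\sum_{j=0}^4u_j(T')\tau^{4-j-2m}\Big|\leq C\tau^{4-2m}(K/\tau)^5,\qquad|u_j(T')|\leq CK^j.
$$
Integration against $d(\tau^{2m})$ gives $|\log\Det(T'+K^{2m})|\leq CK^4\log K$. This function of $T'$ is holomorphic, and Cauchy's estimate finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:system}]
\emph{Conditions {\rm(S1)} and {\rm(S2)}.} After integration by parts, no factor in $S$ carries more than $m$ derivatives. For $\alpha_i\leq m$ and $\sum\alpha_i\leq2m$, the H\"older and Gagliardo--Nirenberg inequalities give
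\begin{equation}
\label{eq:GN}
\int\prod_i|\nabla^{\alpha_i}h_i|\leq C\prod_i\|h_i\|_8^{1-\alpha_i/m}\|h_i\|_m^{\alpha_i/m}.
\end{equation}
Since $U$ is bounded in $H^8$, this yields all the upper bounds in (S1).

The part of $S''(a)[h,h]$ with $m$ derivatives on each $h$ has coefficients that depend only on $x$ and $v(x)$. Its symbol is positive on the kernel of the symbol of $R_B^*$, because $R_B^*R_a$ is elliptic. We may add $\langle h,(R_BR_B^*)^mh\rangle$, which is $O(\|h\|_0^2)$ on $V$, and apply G\aa rding's inequality. By \eqref{eq:GN} and Young's inequality, the other terms are at most $\eps\|h\|_m^2+C_\eps(1+\|v\|_m^2)\|h\|_8^2$. This proves (S2).

The same G\aa rding inequality applies to the terms $c(x,v)\nabla^mv\nabla^mv$ of $S$. Every other term has fewer than $2m$ derivatives or at least three differentiated factors. Applying \eqref{eq:GN} to $v$ in the first case, and its analogue to the bounded field $\nabla v$ in the second, we bound it by $C(1+\|v\|_m)^\theta$ with $\theta<2$. This gives the lower bound in (S1).

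\emph{Condition {\rm(S3)}.} The gradient of $S$ is $T_av+e(v)$, where $T_a$ is the part of order $2m$ of the Hessian. Moser's inequalities, with $\nabla v$ bounded, give $\|e(v)\|_{j-m}\leq C(1+\|v\|_{m+j-1})$. They give the same bound for $\|[\nabla^{j-m},T_a]v\|_0$. Since $\Omega$ has principal symbol $|\xi|$, we find with $w=\nabla^{j-m}v$ that
$$
S'(a)[\Omega^{2j}v]=\langle T_aw,(\nabla^*\nabla)^mw\rangle+O\big((1+\|v\|_{m+j})(1+\|v\|_{m+j-1})\big).
$$
As $R_B^*v\in N$, we may add $(R_BR_B^*)^m$ to $T_a$ within this error. G\aa rding's inequality and interpolation give (S3).

\emph{Condition {\rm(S4)}.} Let $a$ move along a segment of $K$-tame points. Put $\eta=\tn{\dot a}_K$, $\lambda=K^{2m}$ and $Q=S''(a)+\lambda P_K$. By (S1) and \eqref{eq:convex} we have $|\dot Q|\leq C\eta Q$. Hence $\log\det Q^{[K]}$ has derivative $O(K^4\eta)$.

Let $\mathsf P$ be the orthogonal projection of $\T$ onto $\ran\tilde R$, and put $q=Q+(\tilde R\tilde R^*)^m+\lambda\mathsf P$. The last term multiplies the determinant by $\det(1+\lambda\tilde\Delta^{-m})$. Therefore
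\begin{equation}
\label{eq:three}
\log D_a(Q)=-\frac12\log\Det q+\frac{m+1}{2m}\log\Det(\tilde\Delta^m+\lambda)-\frac1{2m}\log\det(1+\lambda\tilde\Delta^{-m}).
\end{equation}
The last term has derivative $\half\tr\big(\dot{\tilde\Delta}\tilde\Delta^{-1}\lambda(\tilde\Delta^m+\lambda)^{-1}\big)$. This is $O(K^4\eta)$, since $\tilde\Delta\geq c(1+\nabla^*\nabla)$ and $\dot{\tilde\Delta}\tilde\Delta^{-1}$ has norm $O(\eta)$.

Sobolev embedding and interpolation give $\|\nabla^jv\|_\infty\leq CK^j\tn v_K$ for $j\leq s-3$, and $\tn v_K\leq C$ at tame points. In $\H_a$ and $\Delta_a^m$, the coefficient of $\partial^\beta$ contains at most $2m-|\beta|$ derivatives of $v$. So these operators are bounded in $\|\cdot\|_{(K)}$, and their derivatives along the segment are $O(\eta)$ in this norm. The proof of (S2) applies to both of them. By Lemma \ref{lma:det}, the derivatives of $\log\Det(\H_a+\lambda)$ and $\log\Det(\Delta_a^m+\lambda)$ are $O(K^4\log K\,\eta)$.

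It remains to compare $q$ with $q_0=(\H_a+\lambda)\oplus\lambda$. The difference $\beta=q-q_0$ is the sum of three forms.
\begin{itemize}
\item The first is \eqref{eq:offshell}. It is $O(K^{m+33}\|u\|_8^2)$, because the gradient of $S$ has $L^2$ norm at most $C(1+\|v\|_{2m})$.
\item The second is $(\tilde R\tilde R^*)^m-(R_aR_a^*)^m$. Each of its terms contains $\kappa$ or $\kappa^*$, so all derivatives can be moved off $u$. It is $O(\lambda\|u\|_0^2)$.
\item The third is $\lambda(\|P_K\Pi u\|^2+\|\mathsf Pu\|^2-\|u\|^2)$, which is also $O(\lambda\|u\|_0^2)$.
\end{itemize}
Differentiating these expressions gives $|\dot\beta|\leq C\eta\lambda\|\cdot\|_8^2$. We also have $|\dot q_0|\leq C\eta|\cdot|_K^2$.

The three bounds show that $q\geq c|\cdot|_K^2-C\lambda\|\cdot\|_0^2$. On the other hand, \eqref{eq:convex} gives
$$
q(u)\geq c\lambda\big(\|\Pi u\|_0^2+\|\mathsf Pu\|_0^2\big)\geq c\lambda\|u\|_0^2.
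$$
Together these imply $q\geq c|\cdot|_K^2$. The derivative of $\log\det(q_0^{-1}q)$ is
$$
\tr(q^{-1}\dot\beta)-\tr(q^{-1}\beta q_0^{-1}\dot q_0).
$$
By the Hilbert--Schmidt bound preceding \eqref{eq:trace}, it is $O(\eta\lambda K^{20-2m})=O(K^{20}\eta)$. The same argument compares $\tilde\Delta^m+\lambda$ with $\Delta_a^m+\lambda$. So \eqref{eq:three} has derivative $O(K^{20}\eta)$, which proves (S4).
\end{proof}

\section{Removal of the cutoff}
\label{sect:lim}

In this section we fix a system. Let $U_0$ be the ball with centre $v_1$ and radius $\delta/4$, and put
$$
\cO_K=\{b\in V_K:\ \|b-P_Kv_1\|_8<\delta/2,\ \|b\|_m<K^{32}\},\qquad\eps_K=K^{106-m}.
$$

\begin{lma}
\label{lma:min}
For $b\in\cO_K$, the action has a unique minimizer $\sigma_K(b)$ on the set $\{a:P_Ka=b,\ \|a\|_m\leq K^{99}\}$. It is smooth, it depends continuously on $b$ in $V^s$, and
$$
S'(\sigma_Kb)\in V_K,\qquad\|\sigma_Kb\|_m\leq CK^{32},\qquad\|\sigma_Kb\|_s\leq CK^{s-m+32}.
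$$
\end{lma}

\begin{proof}
The set lies in $U$, because $\|a-b\|_8\leq K^{107-m}$ and $P_Kv_1\to v_1$. On it, $S$ is strictly convex by \eqref{eq:convex}. Let $a$ be the minimizer on its intersection with $V_L$, where $L\geq K$. Since $S(a)\leq S(b)$, condition (S1) gives $\|a\|_m\leq CK^{32}$. So $a$ is an interior point and $S'(a)$ vanishes on $V_L\ominus V_K$. By (S3) and (S1),
$$
c_j\|a\|_{m+j}^2-C_j\leq S'(a)[\Omega^{2j}a]=S'(a)[\Omega^{2j}b]\leq CK^{64+2j}\qquad(j\geq m),
$$
uniformly in $L$. As $L\to\infty$, a subsequence converges in every $V^\sigma$ to a critical point on the set, which is the unique minimizer. Continuity follows from uniqueness and the bound in $V^{s+1}$.
\end{proof}

We define the \emph{cutoff measure} by
\begin{equation}
\label{eq:muK}
\int\psi\,d\mu_K=\int_{\cO_K}\psi(\sigma_Kb)\,\nu_K(b)\,db,\qquad\nu_K(b)=e^{-S(\sigma_Kb)}\rho_K(\sigma_Kb).
\end{equation}
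The density $\nu_K(b)$ is Laplace's formula for the integral of $e^{-S}$ over the modes above $K$. If $V$ were finite-dimensional, $\mu_K$ would for large $K$ be exactly $e^{-S}$ times the volume element determined by $D$.

\begin{lma}
\label{lma:step}
Let $K^2\leq L\leq K^3$.
\begin{enumerate}
\item The set $\{b'\in\cO_L:P_Kb'\notin\cO_K\}$ has $\nu_L$-mass at most $e^{-K}$.
\item If $b'\in\cO_L$ and $P_Kb'=b\in\cO_K$, then $\|\sigma_Lb'-\sigma_Kb\|_8\leq\eps_K/2$.
\item For $b\in\cO_K$, the integral of $\nu_L$ over $\{b'\in\cO_L:P_Kb'=b\}$ is at most $(1+C/K)\nu_K(b)$. It is at least $(1-C/K)\nu_K(b)$ if $\|\sigma_Kb-v_1\|_8<\delta/3$.
\end{enumerate}
\end{lma}

\begin{proof}
At a fixed smooth point of $U$, \eqref{eq:convex} and \eqref{eq:schur} give $|\log\rho_L|\leq CL^4\log L$. By (S4), we have $|\log\rho_L|\leq CL^{20}$ at all $L$-tame points. With (S1) this gives
\begin{equation}
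\label{eq:crude}
\nu_L(b')\leq\exp\big(CL^{20}-c\|b'\|_m^2\big).
\end{equation}
The volume of $\cO_L$ is bounded, since $\cO_L$ is bounded in $V^0$. On the set in (1) we have $\|b'\|_m^2\geq K^{64}$, whereas $L^{20}\leq K^{60}$. This proves (1).

Put $a=\sigma_Kb$ and $h=\sigma_Lb'-a$. Then $P_Kh=0$ and $\|h\|_m\leq CK^{96}$. So $\|h\|_8\leq CK^{104-m}$, which gives (2).

For every $k\in\ker P_K$ with $\|k\|_m\leq CK^{96}$, we have $S'(a)[k]=0$, and \eqref{eq:convex} gives
\begin{equation}
\label{eq:taylor}
S(a+k)=S(a)+\half S''(a)[k,k]+O(K^{296-m}).
\end{equation}
Write $b'=P_La+y$ with $y\in V_L\ominus V_K$. Let $\Gamma$ be as in \eqref{eq:schur}, and let $\ell y$ be the vector at which the minimum $\Gamma(y)$ is attained. By \eqref{eq:convex}, $\|y\|_m^2$, $\|\ell y\|_m^2$ and $\Gamma(y)$ are comparable.

Taking $k=h$ in \eqref{eq:taylor} bounds $S(\sigma_Lb')$ from below. Taking $k=\ell y$ and using $S(\sigma_Lb')\leq S(a+\ell y)$ bounds it from above. Thus
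$$
S(\sigma_Lb')=S(a)+\half\Gamma(y)+O(1/K).
$$
Both $a$ and $\sigma_Lb'$ are $L$-tame, and $L^{20}\tn h_L\leq CK^{164-m}$. So (S4) gives
$$
\nu_L(b')=(1+O(1/K))\,e^{-S(a)}\rho_L(a)\,e^{-\Gamma(y)/2}.
$$
By \eqref{eq:schur}, the integral of $e^{-S(a)}\rho_L(a)e^{-\Gamma(y)/2}$ over all $y$ is $\nu_K(b)$. This proves the upper bound in (3).

If $\|a-v_1\|_8<\delta/3$, the domain of integration contains $\{\Gamma(y)\leq K^{14}\}$. The Gaussian mean of $\Gamma$ is the dimension, which is $O(K^{12})$. So the complement of this set has Gaussian probability $O(K^{-2})$, and the lower bound follows.
\end{proof}

\begin{prop}
\label{prop:limit}
There is a finite measure $\mu$ on $U_0$ such that $\int\psi\,d\mu_K\to\int\psi\,d\mu$ as $K\to\infty$, for every bounded continuous $\psi$ on $V^8$ that vanishes outside $U_0$. If $\psi\geq0$, then
\begin{equation}
\label{eq:cell}
\int\psi\,d\mu\geq(1-C/K)\int\psi_K\,d\mu_K,\qquad\psi_K(a)=\inf_{\|a'-a\|_8\leq\eps_K}\psi(a').
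\end{equation}
The measure $\mu$ is positive on nonempty open sets and is concentrated on $V^{m-65}$.
\end{prop}

\begin{proof}
Any $K'\geq K^4$ can be reached from $K$ by steps of the kind allowed in Lemma \ref{lma:step}. That lemma and \eqref{eq:crude} therefore bound the total masses of the $\mu_K$ uniformly. Let $\psi$ be Lipschitz and vanish outside the ball of radius $0.3\,\delta$ around $v_1$. The lemma shows that $|\int\psi\,d\mu_L-\int\psi\,d\mu_K|\leq C/K$ for $K^2\leq L\leq K^3$, where $C$ depends only on the bounded Lipschitz norm of $\psi$. These errors are summable along the steps. After multiplication by a Lipschitz cutoff equal to $1$ on $U_0$, the $\mu_K$ are thus Cauchy in the bounded Lipschitz metric. As $V^8$ is complete and separable, they converge weakly. We let $\mu$ be the restriction of the limit to $U_0$.

Take $L=K^2$ and $\psi\geq0$. Part (2) of the lemma gives $\psi_L(\sigma_Lb')\geq\psi_K(\sigma_Kb)$. Part (3) then gives $\int\psi_L\,d\mu_L\geq(1-C/K)\int\psi_K\,d\mu_K$. Iteration proves \eqref{eq:cell}. Positivity on open sets follows, because $\bigcup V_K$ is dense and $\|\sigma_Kb-b\|_8\leq\eps_K$.

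Iterating (1) and the upper bound in (3) gives $\mu\{\|P_Ka\|_m>K^{32}\}\leq Ce^{-K}$. Let $K_j=2^{2^j}$. By the Borel--Cantelli lemma, almost every $a$ satisfies
$$
\|(P_{K_{j+1}}-P_{K_j})a\|_{m-65}\leq K_j^{-65}K_{j+1}^{32}=K_j^{-1}
$$
for all large $j$. Hence $a\in V^{m-65}$.
\end{proof}

\begin{rem}
\rm The measure $\mu$ is also the limit of ordinary integrals with a sharp momentum cutoff $L=K^2$. Consider $e^{-S(b)-C_L(b)}db$ on $\{b\in\cO_L:P_Kb\in\cO_K\}$, where
$$
C_L(b)=-\log\rho_K(a)-\half\log\det\big(S''(a)|_{V_L\ominus V_K}\big),\qquad a=\sigma_K(P_Kb).
$$
This counterterm is the one-loop contribution of the discarded modes; we do not claim that it is local. Lemma \ref{lma:min} gives $\|a-P_La\|_m\leq CK^{32-4m}$. So \eqref{eq:taylor} yields $S(b)=S(a)+\half S''(a)[y,y]+O(1/K)$ with $y=b-P_La$. Integration over $y$, as in Lemma \ref{lma:step}, shows that these measures have the same limit as $\mu_K$.
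\end{rem}

The next lemma says that $\mu$ obeys Laplace's lower bound around every tame point, also for test functions that have nothing to do with the projections $P_K$.

\begin{lma}
\label{lma:laplace}
Let $a$ be $K$-tame, and let $W$ be a $C^3$ function on $\{\|a'-a\|_8\leq1/K\}$ with $W(a)=0$ and $W'(a)=0$. Suppose that $W''$ and $W'''$ are bounded by $K^{2m+6}$ as forms on $V^8$, and that $Q=S''(a)+W''(a)\geq c|\cdot|_K^2$. Let $\psi\geq0$ be as in Proposition \ref{prop:limit}, with $\psi\geq e^{-W}$ on this ball. Then
$$
\int\psi\,d\mu\geq(1-C/K)\,e^{-S(a)}D_a(Q).
$$
\end{lma}

\begin{proof}
We apply \eqref{eq:cell} at scale $L=K^2$. Consider $y\in V_L$ with $Q^{[L]}(y)\leq K^{14}$, and let $h=\ell y$ attain this minimum. Then $|h|_K\leq CK^7$ and $\|h\|_8\leq CK^{15-m}$. In particular $b'=P_La+y$ lies in $\cO_L$.

The points $\sigma_Lb'$ and $a+h$ have the same projection to $V_L$. Hence $S(\sigma_Lb')\leq S(a+h)$ and $\|\sigma_Lb'-a-h\|_8\leq\eps_L$. On the ball of radius $2\eps_L$ around $a+h$ we have $\|W'\|\leq CK^{m+21}$, so $W$ varies there by $O(K^{233-m})$. In Taylor's formula at $a$, the cubic remainders of $S$ and $W$ are $O(K^{29-m})$ and $O(K^{51-m})$. By (S4), $\rho_L(\sigma_Lb')=(1+O(1/K))\rho_L(a)$. Altogether,
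$$
\psi_L(\sigma_Lb')\,\nu_L(b')\geq(1-C/K)\,e^{-S(a)}\rho_L(a)\exp\big(-S'(a)[\ell y]-\half Q^{[L]}(y)\big).
$$
The set of $y$ is symmetric and $\cosh\geq1$, so the linear term can be dropped from the integral. The set has Gaussian probability $1-O(K^{-6})$. We obtain
$$
\int\psi\,d\mu\geq(1-C/K)\,e^{-S(a)}\rho_L(a)(\det Q^{[L]})^{-1/2}.
$$
Finally, apply \eqref{eq:trace} at scale $L$ to the restrictions of $Q$ and $S''(a)$ to $\ker P_L$. It shows that $D_a(Q)(\det Q^{[L]})^{1/2}=(1+O(K^{46-2m}))\rho_L(a)$.
\end{proof}

\section{Renormalization on the space of gauge orbits}
\label{sect:ren}

We first prove a change of variables formula. Consider two systems, labelled $1$ and $2$, with limit measures $\mu_1$ and $\mu_2$. Let $\Theta:Y_2\to Y_1$ be a homeomorphism between open subsets of their balls $U_0$. We assume that $\Theta$ has the following properties, with locally uniform constants, and that $\Theta^{-1}$ has them too.
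\begin{itemize}
\item[(i)] It is $C^3$ as a map from $V^8$ to $V^0$.
\item[(ii)] It restricts to a smooth map on smooth points, and $\|\Theta a\|_\sigma\leq C(1+\|a\|_\sigma)$ for $\sigma=m,s$.
\item[(iii)] At smooth points, $\Theta'(a)$ is bounded on $V^8$ and on $V^m$, and it is uniformly bounded on $V^0$ and on $V^1$.
\end{itemize}

\begin{prop}
\label{prop:change}
Suppose that at smooth points
$$
S_2=S_1\circ\Theta+w,\qquad D^2_a\big(Q\circ\Theta'(a)\big)=D^1_{\Theta a}(Q).
$$
Here either $w=0$, or $\Theta$ is the identity and $w$ is $C^2$ on $V^8$. Then $\Theta_*(e^w\mu_2)=\mu_1$.
\end{prop}

\begin{proof}
The hypotheses are symmetric, so it suffices to prove that $\Theta_*(e^w\mu_2)\geq\mu_1$. Let $\psi\geq0$ be Lipschitz, with support so small that all the bounds are uniform near it. Let $P_K$, $V_K$ and $\sigma_K$ refer to the first system. Put $d=\dim V_K$ and $\lambda=K^{2m+5}$, and for $b\in V_K$ let
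$$
W_b(a)=\half\lambda\|P_K\Theta a-b\|_0^2.
$$
Since $\lambda^{d/2}\int e^{-W_b(a)}db=1$ for every $a$,
\begin{equation}
\label{eq:fubini}
\int\psi e^w\,d\mu_2=\int_{V_K}\lambda^{d/2}\Big(\int\psi e^{w-W_b}\,d\mu_2\Big)db.
\end{equation}

We keep only those $b\in\cO_K$ for which $a=\Theta^{-1}\sigma_Kb$ lies in the support of $\psi$. By (ii) and Lemma \ref{lma:min}, $a$ is $K$-tame. The function $W_b$ vanishes at $a$ together with its derivative. By (i), its second and third derivatives are $O(\lambda)$. By (iii),
$$
\|h\|_0\leq C\|\Theta'(a)h\|_0\leq C\|P_K\Theta'(a)h\|_0+CK^{-1}\|h\|_1.
$$
The last term is at most $\half\|h\|_0+CK^{-m}\|h\|_m$. Hence $|h|_K^2\leq C(\|h\|_m^2+W_b''(a)[h,h])$. With (S2), this shows that $Q_2=S_2''(a)+W_b''(a)\geq c|\cdot|_K^2$. By Lemma \ref{lma:laplace}, the inner integral in \eqref{eq:fubini} is at least
$$
(1-C/K)\big(\psi(a)-C/K\big)\,e^{-S_1(\sigma_Kb)}D^2_a(Q_2).
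$$

Put $Q_1=S_1''(\sigma_Kb)+\lambda P_K$. The chain rule gives
$$
Q_2-Q_1\circ\Theta'(a)=S_1'(\sigma_Kb)\circ\Theta''(a)+w''(a).
$$
Since $S_1'(\sigma_Kb)\in V_K$, its norm in $V^0$ is $O(K^{m+32})$ by (S1). So the right side is $O(K^{m+32})$ as a form on $V^8$. By \eqref{eq:trace} and the hypothesis on the determinants,
$$
D^2_a(Q_2)=(1+O(K^{52-m}))\,D^1_{\sigma_Kb}(Q_1).
$$
Moreover, $Q_1^{[K]}\leq\lambda+CK^{2m}$ and $d\leq CK^4$. Therefore
$$
\lambda^{d/2}D^1_{\sigma_Kb}(Q_1)=\rho_K(\sigma_Kb)\det\big(\lambda^{-1}Q_1^{[K]}\big)^{-1/2}\geq(1-C/K)\rho_K(\sigma_Kb).
$$
Inserting these bounds in \eqref{eq:fubini} gives
$$
\int\psi e^w\,d\mu_2\geq\int\psi\circ\Theta^{-1}\,d\mu_{1,K}-C/K.
$$
The function $\psi\circ\Theta^{-1}$, extended by zero, is lower semicontinuous. Letting $K\to\infty$ gives the inequality.
\end{proof}

Taking $\Theta$ to be the identity, we see that the measure of Proposition \ref{prop:limit} does not depend on the choice of the ball or of $\Omega$. By Proposition \ref{prop:system}, each slice $\Sigma$ therefore carries a locally finite measure $\mu_\Sigma$, which is locally the limit of the measures \eqref{eq:muK}.

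\begin{prop}
\label{prop:sym}
For any two slices $\Sigma,\Sigma'$ and Borel functions $\psi\geq0$ on $\Sigma$ and $\psi'\geq0$ on $\Sigma'$,
\begin{equation}
\label{eq:sym}
\int_\Sigma\psi\,\psi'^\sharp\,d\mu_\Sigma=\int_{\Sigma'}\psi'\,\psi^\sharp\,d\mu_{\Sigma'}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Z=\{(a,\varphi)\in\Sigma\times\G^9:\varphi\cdot a\in\Sigma'\}$. It carries the measure $d\mu_\Sigma(a)\,d\varphi$. The same recipe applied to $(\varphi\cdot a,\varphi^{-1})$ gives a second measure. The two sides of \eqref{eq:sym} are the integrals of $\psi(a)\psi'(\varphi\cdot a)$ against these measures. So it suffices to show that the two measures agree near each point $(a_1,\varphi_1)$ of $\Z$.

Choose a smooth $\varphi_0$ close to $\varphi_1$. Lemma \ref{lma:gf}, applied to $\varphi_0\cdot a$ and to $\varphi_0^{-1}\varphi\cdot a$, gives two sets of coordinates near this point:
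$$
(v,t')=\big(a-B,\ \kappa'\log(\varphi\varphi_0^{-1})\big),\qquad(v',t)=\big(\varphi\cdot a-B',\ \kappa\log(\varphi^{-1}\varphi_0)\big).
$$
In the first, $d\varphi=J(v,t')\,dt'$, where $J$ is positive and $C^1$.

We form a system on $V\oplus N'$. We take $\Omega=1$ on $N'$, let $S$ be independent of $t'$, and define
\begin{equation}
\label{eq:prod}
D_{(v,t')}(Q)=J(v,t')\det(Q|_{N'})^{-1/2}D_a(\bar Q).
\end{equation}
Its function $\rho_K$ is $J$ times that of $\Sigma$, so (S1)--(S4) hold on a small ball. On the inner ball, its cutoff measure is $J\,d\mu_K\,dt'$, up to a set near $\|b\|_m=K^{32}$ whose mass tends to zero by \eqref{eq:crude}. Its limit is therefore $d\mu_\Sigma\,d\varphi$. The second set of coordinates gives a system for the second measure in the same way.

Let $\Theta$ be the change of coordinates. It preserves $S$. It satisfies (i)--(iii), as does its inverse, by Lemma \ref{lma:gf} and the facts on composition and inversion recalled in Section \ref{sect:gf}.

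It remains to compare the determinants at a smooth point. By gauge covariance we may move $\Sigma'$ by $\varphi^{-1}$ and so assume that $\varphi=1$. The tangent space of $\Z$ is then $\{(h,\chi):h\in V,\ h+R_a\chi\in V'\}$. We map it to $\Q^{(\kappa,\kappa')}$ by
$$
(h,\chi)\mapsto[h,\ 0,\ -\kappa'\chi]=[h+R_a\chi,\ \kappa\chi,\ 0].
$$
The first expression shows that this map covers the projection to $V=\Q^\kappa$. On the fibre of that projection it is $-\kappa'$, which is the identification with $N'$ that defines $d\varphi$. So the map is an isomorphism, and by Lemma \ref{lma:ext} it takes \eqref{eq:prod} to $D_a^{(\kappa,\kappa')}$. The second expression shows the same for the other system. The determinants thus agree, and Proposition \ref{prop:change} applies with $w=0$.
\end{proof}

We can now state and prove the main result.

\begin{thm}
\label{thm:main}
Let $M$ be a closed spin four-manifold and let $n\geq1000$ be even. Let $S$ be the spectral action expanded to order $n$, either
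\begin{itemize}
\item for the gauge and Higgs fields of an almost commutative manifold $M\times F$, with $(-1)^{n/2}f_{4-n}>0$ and $m=n/2-1$, or
\item for the Riemannian metric on $M$, with $(-1)^{n/2}f_{4-n}<0$ and $m=n/2$.
\end{itemize}
More generally, let $S$ be any elliptic action of order $2m\geq998$.

Then in every slice $\Sigma$ the cutoff measures \eqref{eq:muK} converge locally to a measure $\mu_\Sigma$. There is a unique Borel measure $\mu_S$ on the orbit space $\M$ such that
\begin{equation}
\label{eq:FP}
\int_\Sigma\psi\,d\mu_\Sigma=\int_\M\psi^\sharp\,d\mu_S
\end{equation}
for every slice $\Sigma$ and every Borel function $\psi\geq0$. It has the following properties.
\begin{enumerate}
\item It is locally finite, and positive on every nonempty open set.
\item It is concentrated on the orbits of configurations of class $H^{m-65}$.
\item If $w$ is a gauge invariant local functional with at most eight derivatives, then $\mu_{S+w}=e^{-w}\mu_S$.
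\end{enumerate}
\end{thm}

\begin{proof}
The spectral action is elliptic by Proposition \ref{prop:ell}, and the measures $\mu_\Sigma$ were constructed above. Let $[a_1]\in\M$. By Lemma \ref{lma:gf}(2) we may take $a_1$ in a slice $\Sigma_1$. Choose a bounded continuous $\psi_1\geq0$ on $\Sigma_1$ that is positive at $a_1$ and supported in a small ball of finite measure.

By Lemma \ref{lma:gf}(1), $\psi_1^\sharp$ is bounded below by a positive constant near $[a_1]$. It is also bounded above there. Indeed, since the action is proper, the elements $\varphi$ that contribute lie in a small neighbourhood of the compact stabilizer of $a_1$. This neighbourhood is covered by finitely many of the coordinate patches used in Proposition \ref{prop:sym}.

Let $\mathfrak U$ be an open neighbourhood of $[a_1]$ on which both bounds hold. For Borel $g\geq0$ vanishing outside $\mathfrak U$, put
$$
\int g\,d\mu_S=\int_{\Sigma_1}\frac{g\,\psi_1}{\psi_1^\sharp}\,d\mu_{\Sigma_1}.
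$$
This is a finite measure on $\mathfrak U$. Since $(g\psi_1/\psi_1^\sharp)^\sharp=g$, it is the only one compatible with \eqref{eq:FP}. Apply \eqref{eq:sym} to $g\psi_1/\psi_1^\sharp$ and to a function $\psi$ on any slice $\Sigma$. We get
$$
\int g\,\psi^\sharp\,d\mu_S=\int_\Sigma g\,\psi\,d\mu_\Sigma.
$$
This shows that the local definitions agree on overlaps. As $\M$ is second countable, they define a measure that satisfies \eqref{eq:FP}.

Properties (1) and (2) follow from Proposition \ref{prop:limit}. For (3), note that $w$ is smooth on $X^8$ and that $w''(a)$ is a differential operator of order at most $8$. So $S$ and $S+w$ have the same admissible forms and the same determinants $D_a$. Proposition \ref{prop:change} applies with $\Theta$ the identity.
\end{proof}

In particular, the theorem applies to the finite spectral triple of the Standard Model \cite{CCM07}. By (3), the measure is then the Boltzmann factor of the bosonic Standard Model action times a measure that does not depend on $f_0$, $f_2$ and $f_4$.

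\begin{corl}
\label{corl:prob}
{\rm(1)} In gauge theory, put $e(a)=|\Phi|^2+\sum_{j\leq8}(|\nabla_A^jF_A|^2+|\nabla_A^{j+1}\Phi|^2)$. For every $R_0$ there is a smooth convex function $\vartheta\geq0$, vanishing on $[0,R_0]$, such that
$$
\exp\Big(-\int_M\vartheta(e(a))\Big)\,d\mu_S(a)
$$
has finite, nonzero total mass.

{\rm(2)} In gravity, for all large $R$, the set of metrics with $|\nabla^j\mathrm{Rm}|\leq R$ for $j\leq8$, diameter at most $R$ and volume at least $1/R$ has finite, nonzero measure.
\end{corl}

\begin{proof}
The set in (2) is relatively compact in $\M$ by the Cheeger--Gromov compactness theorem \cite[Chapter 11]{Pet}, so it has finite measure. These sets exhaust the orbits of class $H^{m-65}$, so the measure is positive for large $R$.

In gauge theory, consider the orbits for which the mean of $e(a)$ over $M$ is at most $R$. By Uhlenbeck's theorem \cite{Uhl82} and elliptic estimates, they have representatives bounded in $H^9$. So they form a relatively compact set, of finite measure $Z(R)$. Choose $\vartheta$ with $\Vol(M)\vartheta(k)\geq k+\log Z(k+1)$ for all large integers $k$. Jensen's inequality then bounds the total mass by a convergent series. The mass is nonzero because $e(a)$ is almost everywhere a bounded function on $M$.
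\end{proof}

Part (1) gives a probability measure on the orbits of a four-dimensional nonabelian gauge theory with a local, gauge invariant action. That action coincides with the expanded spectral action on all fields with $e(a)\leq R_0$, where $R_0$ is as large as we please.

\begin{rem}
\rm The only subtractions in the construction are the local terms $u_j$ of \eqref{eq:res}, for the operators $\H_a$ and $\Delta_a^m$. They are gauge invariant and of order at most four, in agreement with the power counting of \cite{Sui11b}. A change of the unit of mass in the definition of $\Det$ multiplies $D_a$, and hence $\mu_S$, by the exponential of a combination of $u_4(\H_a)$ and $u_4(\Delta_a^m)$. By Theorem \ref{thm:main}(3), this is the same as a change of the terms of order at most four in $S$. The one-loop running of the couplings is thus exact beyond perturbation theory. The conditions on Krajewski diagrams in \cite{Sui11b} concern whether these terms already occur in the spectral action. The existence of the measure does not depend on them.
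\end{rem}

Power counting suggests that the theorem should remain true down to $n=8$ or $n=10$. In that range Laplace's method is no longer accurate for all the modes of one scale at once, and a different argument is needed. It also remains open how the measures behave as $\Lambda\to\infty$, which is where ordinary Yang--Mills--Higgs theory would have to appear.

\end{document}
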